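\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Div}{\operatorname{div}}

\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}
\setlist[enumerate]{label=\textnormal{(\roman*)},leftmargin=*}
\numberwithin{equation}{section}

\begin{document}

\title[Shrinking K\"ahler-Ricci solitons on non-compact surfaces]
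{An elementary classification of shrinking K\"ahler-Ricci solitons with bounded
scalar curvature on non-compact surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cifarelli-Conlon-Deruelle classifying
complete non-compact two-dimensional shrinking gradient K\"ahler-Ricci solitons
whose scalar curvature is bounded and does not decay. A count of the saddle points
of the soliton potential shows that the soliton is toric, and the classification
is then read off from the moment polygon. The proof needs no curvature estimates,
asymptotic models, pseudoholomorphic curves, or birational geometry. We also give
a short derivation of the application to Type I singularities of the
K\"ahler-Ricci flow.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

A \emph{shrinking gradient K\"ahler-Ricci soliton}, or \emph{shrinker} for short,
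is a triple $(M,g,X)$ in which $(M,J,g)$ is a connected complete K\"ahler manifold
and $X=\nabla f$ for a smooth real function $f$ satisfying
\begin{equation}\label{soliton}
\Ric(g)+\operatorname{Hess}(f)=g.
\end{equation}
The equation makes $X$ real holomorphic and $JX$ Killing. In terms of the K\"ahler
and Ricci forms it reads $\rho_\omega+i\partial\bar\partial f=\omega$. Shrinkers
arise as blowup limits at Type I singularities of the K\"ahler-Ricci flow
\cite{EMT,Nab}.

Non-compact shrinkers of complex dimension two have been classified.
Conlon-Deruelle-Sun \cite{CDS} showed that if the scalar curvature $R$ tends to
zero at infinity, then the shrinker is the flat Gaussian soliton or the
Feldman-Ilmanen-Knopf (FIK) soliton \cite{FIK} on $\Bl_0\C^2$. The case in which
$R$ is bounded but does not decay is the main theorem of Cifarelli-Conlon-Deruelle
\cite{CCD}. The new soliton allowed by that theorem was constructed in
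\cite{BCCD}, and Li-Wang \cite{LW} proved that $R$ is always bounded.

The argument of \cite{CCD} works from infinity inwards. The curvature estimates of
Munteanu-Wang \cite{MW}, Naber's splitting theorem \cite{Nab}, and the
classification of three-dimensional solitons produce a cylinder at infinity.
Deformation theory and Gromov compactness spread its holomorphic spheres over a
minimal model of $M$. The manifold is identified first smoothly and then
holomorphically, and the torus symmetry of $g$ comes last. A second route has since
become available. Using birational geometry, Sun-Zhang \cite{SZ} proved that every
shrinker is a polarised Fano fibration, and general Matsushima and uniqueness
theorems have been built on their work \cite{CD,EZ}.

In this article we obtain the torus symmetry first, from the zero set of $X$. This
makes both the asymptotic analysis and the algebraic geometry unnecessary.

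\subsection{Main results}

Let $\T\subset(\C^*)^2$ be the compact torus. Given a holomorphic
$(\C^*)^2$-action, we write $Y_j$ for the generator of the subgroup $s\mapsto e^s$,
$s\in\R$, of the $j$-th factor, so that $JY_1$ and $JY_2$ generate $\T$. We equip
$\C\times\P^1$ and its blowup $\Bl_p(\C\times\P^1)$ at $p=(0,0)$ with the standard
action.

\begin{mtheorem}[Holomorphic classification, {\cite[Theorem A]{CCD}}]\label{A}
Let $(M,g,X)$ be a non-compact shrinker of complex dimension two whose scalar
curvature is bounded and does not tend to zero at infinity. Then:
\begin{enumerate}
\item There is a biholomorphism $\gamma:M_0\to M$, where $M_0$ is $\C\times\P^1$
or $\Bl_p(\C\times\P^1)$.
\item One can choose $\gamma$ so that $\T$ preserves $\gamma^*g$ and
$\gamma_*^{-1}(JX)\in\operatorname{Lie}(\T)$.
\item For any such $\gamma$, the field $\gamma_*^{-1}X$ equals $Y_1$ in the first
case and $\lambda(2Y_1+Y_2)$ in the second, where $\lambda\approx0.64$ is the
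positive root of $2e^\lambda(1-\lambda)=2-\lambda$. In particular,
$\gamma_*^{-1}(JX)$ generates a circle of holomorphic isometries of $\gamma^*g$.
\item Every $\T$-invariant shrinker metric on $M_0$ is the pullback of $\gamma^*g$
by an element of $(\C^*)^2$.
\end{enumerate}
\end{mtheorem}

The hypothesis of \cite{CCD}, that $R\not\to0$ along some integral curve of $X$
running out to infinity, clearly implies ours. No curvature bound is imposed on
the second metric in (iv).

The proof goes as follows. If the flow of $JX$ is not periodic, then its closure
is already a two-torus. If it is periodic, then $f$ is, up to scale, the
Hamiltonian of a circle action. The soliton equation expresses each critical value
in terms of the integer weights of the action, and the non-compactness of $M$ gives
one inequality between these weights. The two facts together leave room for at
most two $\C^*$-orbits joining the minimum of $f$ to a saddle point. A linear
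vector field tangent to these orbits extends over all of $M$, and an integration
by parts turns it into a second Killing field. So $g$ is toric. There are four
possible moment polygons, and each determines at most one shrinker. Two of them
give the Gaussian and FIK solitons, so we recover the two-dimensional
classification of \cite{CDS} as well.

Beyond textbook material, the proof of Theorem \ref{A} quotes three results: the
growth estimates of Cao-Zhou (Theorem \ref{CZ}), the Delzant correspondence
(Theorem \ref{Delzant}), and the existence of the FIK soliton, which is
$U(2)$-invariant and asymptotically conical \cite{FIK}.

Several of the ideas have earlier sources. Our picture of circle actions is that of
Frankel \cite{Fra}, Bia{\l}ynicki-Birula \cite{Bia}, and Karshon \cite{Kar}.
Proposition \ref{second} is modelled on Karshon's criterion for a circle action on
a compact four-manifold to extend to a toric action \cite[Proposition 5.21]{Kar}.
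Morse theory of $f$ appears in \cite{CDS,Cif,CCD} and, for steady solitons, in
\cite{Tra}. The weight identity \eqref{height} and the positivity behind Claim
\ref{DH} are used in \cite[Section 3]{SZ}. Propositions \ref{Matsushima} and
\ref{unique} are known results \cite{CDS,Cif}, for which we supply short proofs.

\subsubsection{Application to the K\"ahler-Ricci flow}

A solution of $\partial_tg=-\Ric(g)$ on $[0,T)$, $T<\infty$, is of \emph{Type I} if
$(T-t)|\Rm|$ is bounded. A point $x$ is a \emph{Type I singular point} if this
quantity is bounded away from zero along some sequence $(x_i,t_i)\to(x,T)$. The
second theorem of \cite{CCD} can also be proved without deforming curves.

\begin{mtheorem}[Non-collapsing, {\cite[Theorem B]{CCD}}]\label{B}
Let $x$ be a Type I singular point of a Type I K\"ahler-Ricci flow $g(t)$,
$t\in[0,T)$, on a compact K\"ahler surface $M$. Let $\lambda_j\to\infty$ and set
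$g_j(t)=\lambda_jg(T+t/\lambda_j)$. Then $(M,g_j(t),x)$ subconverges in the smooth
pointed Cheeger-Gromov sense to the flow of the FIK soliton if and only if
$\lim_{t\to T^-}\vol_{g(t)}(M)>0$.
\end{mtheorem}

\subsection{Outline of paper}

Section \ref{prelim} treats holomorphic vector fields on shrinkers and the toric
case of the classification. The heart of the paper is Section \ref{proofA}, where
we construct the torus action and deduce Theorem \ref{A}. Theorem \ref{B} is proved
in Section \ref{proofB}.

\section{Preliminaries}\label{prelim}

In this section and the next, $(M,g,X)$ is a non-compact shrinker of complex
dimension two.

\subsection{Shrinking Ricci solitons}

We write $dv_f=e^{-f}dv_g$, $\Div_fV=\Div V-V\cdot f$, and
$\Delta_f=\Delta-\nabla_X$.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{CZ}}]\label{CZ}
Fix $x_0\in M$. Then $f(x)/d(x_0,x)^2\to\frac12$ as $x\to\infty$, and the volume
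of $B(x_0,r)$ grows at most polynomially in $r$.
\end{theorem}

Thus $f$ is proper and bounded below, and polynomials in $f$ are
$dv_f$-integrable. The next lemma is standard.

\begin{lemma}\label{potential}
Let $V$ be a real holomorphic vector field with $[X,V]=0$, and set
$u=-\frac12\Div_fV$ and $v=\frac12\Div_f(JV)$. Then $u$ and $v$ are
$JX$-invariant, and
\[
V=\nabla u+J\nabla v,\qquad\Delta_fu=-2u,\qquad\Delta_fv=-2v.
\]
If $JV$ is Killing and preserves $f$, then $v=0$.
\end{lemma}

\begin{proof}
In a holomorphic chart, write $dv_f$ as $e^{-\psi}$ times Lebesgue measure. Then
$g_{j\bar k}=\psi_{j\bar k}$ by \eqref{soliton}. For $W=\frac12(V-iJV)$ we have
$u+iv=-\Div_fW=W^j\psi_j-\partial_jW^j$. Hence
$\partial_{\bar k}(u+iv)=g_{j\bar k}W^j$, which is the first identity. The field
$JX$ preserves $g$, $J$, $f$, and $V$, so it preserves $u$ and $v$. Since
$\Div_f(J\nabla w)=JX\cdot w$ for every function $w$, the other two identities
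follow on applying $\Div_f$ to $V$ and $JV$. The last assertion is clear.
\end{proof}

Taking $V=X$, we see that $f+\frac12\Delta_ff$ is constant, and we normalise $f$
so that it vanishes. Together with the trace of \eqref{soliton}, this gives
\begin{equation}\label{identities}
\Delta_ff=-2f,\qquad\Delta f=4-R,\qquad|X|^2=2f+4-R.
\end{equation}
If $R$ is bounded, then $X$ has linear growth and so is complete, and there is
$t_0\geq1$ such that
\begin{equation}\label{lower}
|X|^2\geq f\quad\text{on }\{f\geq t_0\}.
\end{equation}
In this case the zero set of $X$ is compact, and the flow of $-X$ carries every
point into the compact set $\{f\leq t_0\}$.

Part (i) of the next proposition and its proof are from \cite[Lemma 2.34]{CDS}.
Part (ii) is the Matsushima theorem of \cite[Theorem 5.1]{CDS}, which assumes
bounded Ricci curvature; that assumption was removed in \cite{CD,EZ}. In dimension
two there is a direct argument.

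\begin{prop}\label{Matsushima}
Suppose that $R$ is bounded and let $V,u,v$ be as in Lemma \ref{potential}. Then:
\begin{enumerate}
\item $V$ is complete.
\item $J\nabla u$ and $J\nabla v$ are real holomorphic Killing fields.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The integral curves of $V$ that start in $\{f\leq t_0\}$ exist for a uniform
time. The flow of $X$ preserves $V$, so the same time works at every point of $M$.

(ii) We study the Poisson bracket $q=\langle J\nabla u,\nabla v\rangle$. Let $A$
and $B$ be the Hessians of $u$ and $v$, viewed as endomorphisms. Split them as
$A^++A^-$ and $B^++B^-$ into parts commuting and anticommuting with $J$. Since
$\nabla V=A+JB$ commutes with $J$, we have $JA^-=B^-$, and our task is to show
that $B^-=0$. As $JA^+$ is skew, $\langle JA,B\rangle=|B^-|^2$. The Bochner formula
gives $\Delta_f\nabla u=\nabla\Delta_fu+\nabla u=-\nabla u$, and likewise for $v$.
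Therefore
\begin{equation}\label{bochner}
\Delta_fq+2q=2|B^-|^2.
\end{equation}
Moreover $\beta(f)q=\Div_f(\beta(f)\,v\,J\nabla u)$ for any smooth function
$\beta$, because $JX\cdot u=0$. Hence
\begin{equation}\label{mean}
\int_M\beta(f)\,q\,dv_f=0\qquad\text{whenever $\beta(f)$ has compact support.}
\end{equation}

We next show that $q$ is $dv_f$-integrable. On $\{f\geq t_0\}$, let $\perp$ denote
the component orthogonal to $X$ and $JX$. As $\nabla u$ and $\nabla v$ are
orthogonal to $JX$, we have $q=-\langle\nabla u^\perp,J\nabla v^\perp\rangle$, so
that
\[
-4q\leq|\nabla u^\perp+J\nabla v^\perp|^2=|V^\perp|^2
\leq|X|^2|V^\perp|^2=dv_g(X,JX,V,JV)=:Q.
\]
The four vector fields in $Q$ commute with $X$. So
$X\cdot Q=(\Delta f)Q\leq aQ$, where $a=4+\sup|R|$. By \eqref{lower}, $f^{-a}Q$ is
non-increasing along $X$ in $\{f\geq t_0\}$, whence $Q\leq Cf^a$ there. Thus the
negative part of $q$ is integrable. Fix a smooth non-increasing function $\chi$
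equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. By \eqref{mean}, the
positive and negative parts of $q$ have the same integral against
$\chi(f-t)\,dv_f$. Letting $t\to\infty$, we find that $q$ is integrable.

Finally, by \eqref{identities}, $(\Delta_f+2)\chi(f-t)$ is the sum of
$-R\chi''(f-t)$ and a compactly supported function of $f$. So \eqref{bochner} and
\eqref{mean} give
\[
2\int_M|B^-|^2\chi(f-t)\,dv_f=-\int_MR\,\chi''(f-t)\,q\,dv_f.
\]
The right-hand side tends to zero as $t\to\infty$ by dominated convergence. Hence
$B^-=0$.
\end{proof}

\subsection{Toric geometry}

We use the Delzant correspondence in the following non-compact form.

\begin{theorem}[{see \cite[Section 2.4]{Cif}}]\label{Delzant}
Let $(\C^*)^2$ act effectively and holomorphically, with finitely many fixed
points, on a connected K\"ahler surface. Suppose that $\T$ acts isometrically with
a moment map $\mu$, and that $\langle b,\mu\rangle$ is proper and bounded below
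for some $b\in\R^2$. Then the image of $\mu$ is a Delzant polygon $P$, possibly
unbounded, and the surface is equivariantly biholomorphic to the toric variety of
the normal fan of $P$.
\end{theorem}

As usual, $\mu$ maps the open orbit onto the interior of $P$, and the fixed points
onto the vertices, of which there is at least one. The edges at a vertex point
along the two weights of the corresponding fixed point, and these weights form a
basis of $\Z^2$.

\begin{definition}
The shrinker $(M,g,X)$ is \emph{toric} if $M$ carries an effective holomorphic
$(\C^*)^2$-action with finitely many fixed points such that $\T$ preserves $g$
and $f$.
\end{definition}

If $\T$ preserves $g$, then the invariance of $f$ can be arranged by averaging in
\eqref{soliton}. It is automatic if in addition $JX\in\operatorname{Lie}(\T)$,
since $2f=|X|^2-\Div X$.

\begin{lemma}\label{four}
On a toric shrinker, $X=b_1Y_1+b_2Y_2$ for some $b\in\R^2$. The functions
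$\mu_j=-\frac12\Div_fY_j$ form a moment map with $f=\langle b,\mu\rangle$, whose
image $P$ depends only on the action. Up to an automorphism of the torus, $M$ is
equivariantly biholomorphic to one of
\[
\C^2,\qquad\Bl_0\C^2,\qquad\C\times\P^1,\qquad\Bl_p(\C\times\P^1).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{potential}, $Y_j=\nabla\mu_j$. Since $\mu$ and $f$ are
$\T$-invariant, $Y_1$, $Y_2$, and $X$ are orthogonal to the $\T$-orbits. Near a
free orbit, $Y_1^{1,0},Y_2^{1,0}$ is therefore a holomorphic frame. The
coefficients $b_j$ of $X^{1,0}$ in this frame are holomorphic and $\T$-invariant,
hence constant, and they are real by the orthogonality. So $X=b_1Y_1+b_2Y_2$ on
$M$, and $f=\langle b,\mu\rangle$ by \eqref{identities}. Theorem \ref{Delzant}
now applies, and $P$ is unbounded because $f$ is.

At a fixed point with weights $\alpha_1,\alpha_2\in\Z^2$, the definition of $\mu$
gives $\mu=-\alpha_1-\alpha_2$. Hence the action determines $P$, and an edge with
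primitive inner normal $\nu$ lies on the line $\langle\nu,x\rangle=-1$.

List the normals in order as $\nu_0,\ldots,\nu_d$, where $d\geq1$ and
$\det(\nu_{i-1},\nu_i)=1$. Only the first and last edges are unbounded. If $e$ is
the direction of a ray in $P$, then $\langle\nu_i,e\rangle\geq0$, with strict
inequality for $0<i<d$. For such $i$ we have
\[
\nu_{i-1}+\nu_{i+1}=a_i\nu_i,\qquad a_i\in\Z.
\]
Pairing this with an interior point of the $i$-th edge gives $a_i<2$, and pairing
it with $e$ gives $a_i\geq0$. If $d\geq3$, then the latter inequality is strict,
so every $a_i$ equals $1$. Then $\nu_0+\nu_3=0$, which forces
$\langle\nu_3,e\rangle=0$ and so $d=3$. Thus $(a_i)$ is empty, $(1)$, $(0)$, or
$(1,1)$. Up to $GL(2,\Z)$, the normals are therefore $(1,0)$ and $(0,1)$ together
with a subset of $\{(1,1),(0,-1)\}$. These are the four fans in the statement.
\end{proof}

The next proposition is due to Cifarelli \cite[Theorem A]{Cif}, whose proof uses
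the Ding functional as in \cite{BB}. Condition \eqref{barycentre} goes back to
\cite{TZ}, and the uniqueness of the metric is also an instance of the uniqueness
theorem for moment measures \cite{CK}. We use the Knothe map \cite{Kno}, in the
manner of Gromov's proof of the isoperimetric inequality.

\begin{prop}\label{unique}
Two shrinkers on $M$ that are toric for the same action differ by an element of
$(\C^*)^2$. Their vector $b$ is the only one for which $e^{-\langle b,x\rangle}$
decays exponentially on $P$ and
\begin{equation}\label{barycentre}
\int_Px\,e^{-\langle b,x\rangle}\,dx=0.
\end{equation}
\end{prop}

\begin{proof}
Take coordinates $z_j=e^{\xi_j+i\theta_j}$ on the open orbit, so that
$Y_j=\partial/\partial\xi_j$, and define $\phi(\xi)$ by
$dv_f=e^{-2\phi}\,d\xi\,d\theta$. Then $\mu=D\phi$ and
$g(Y_j,Y_k)=Y_j\cdot\mu_k=\phi_{jk}$, so that
$g=\phi_{jk}(d\xi_jd\xi_k+d\theta_jd\theta_k)$. Thus $\phi$ is strictly convex,
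$D\phi$ is a diffeomorphism from $\R^2$ onto the interior of $P$, and
\[
e^{-2\phi}=e^{-\langle b,D\phi\rangle}\det D^2\phi.
\]
In other words, $D\phi$ pushes $e^{-2\phi}d\xi$ forward to the measure
$\varrho=e^{-\langle b,x\rangle}dx$ on $P$. The density of $\varrho$ decays
exponentially, because $\langle b,x\rangle$ is proper and bounded below on the
convex set $P$. So $e^{-2\phi}$ is integrable, and by convexity it too decays
exponentially. Equation \eqref{barycentre} now follows from
$\int D(e^{-2\phi})\,d\xi=0$. If $b'$ is another solution, then
\[
\int_P\langle b-b',x\rangle
\bigl(e^{-\langle b',x\rangle}-e^{-\langle b,x\rangle}\bigr)\,dx=0.
\]
The integrand is non-negative, so $b'=b$.

Two toric shrinkers therefore give functions $\phi_0,\phi_1$ with the same
$\varrho$. The measures $\varrho_i=e^{-2\phi_i}d\xi$ have equal mass. Let
$S(\xi)=(S_1(\xi_1),S_2(\xi_1,\xi_2))$ be the Knothe map from $\varrho_0$ to
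$\varrho_1$. That is, $S_1$ is the increasing map matching the first marginals,
and $S_2(\xi_1,\cdot)$ is the increasing map matching the conditional
distributions over $\xi_1$ and $S_1(\xi_1)$. The densities are positive,
continuous, and exponentially decaying. Hence $S$ is continuous, the derivatives
$s_j=\partial_jS_j$ are positive and continuous, and
$\log(s_1s_2)=2\phi_1(S)-2\phi_0$.

Let $\phi_i^*$ be the Legendre transform of $\phi_i$, so that
$\phi_i^*(D\phi_i)=\langle\xi,D\phi_i\rangle-\phi_i$. Set
\[
E=\sum_{j=1}^2\bigl[s_j-1-\log s_j\bigr]
+2\bigl[\phi_1(S)+\phi_1^*(D\phi_0)-\langle S,D\phi_0\rangle\bigr].
\]
Each bracket is non-negative, the last by Young's inequality. Substituting the
formulas for $\log(s_1s_2)$ and $\phi_0^*$, we obtain
\begin{equation}\label{deficit}
E=e^{2\phi_0}\Div\bigl(e^{-2\phi_0}(S-\xi)\bigr)+2(\phi_1^*-\phi_0^*)(D\phi_0),
\end{equation}
where the divergence is Euclidean. The three measures have finite second moments
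and $\phi_i\in L^1(\varrho_i)$, so $\phi_i^*\in L^1(\varrho)$ and
$S-\xi\in L^1(\varrho_0)$. Integrate \eqref{deficit} against
$\chi(|\xi|-t)\,d\varrho_0$, with $\chi$ as above, and let $t\to\infty$. The
divergence term disappears, leaving
\[
\int E\,d\varrho_0=2\int(\phi_1^*-\phi_0^*)\,d\varrho.
\]
We may assume that the shrinkers were numbered so that the right-hand side is at
most zero. Then $E=0$, which means that $s_1=s_2=1$ and $D\phi_1\circ S=D\phi_0$.
It follows that $S$ is smooth and that $DS$ is unipotent. But
$DS=(D^2\phi_1(S))^{-1}D^2\phi_0$ is a product of two positive definite matrices,
hence diagonalisable. So $S$ is a translation $\xi\mapsto\xi+c$, and
$(e^{c_1},e^{c_2})\in(\C^*)^2$ pulls one metric back to the other.
\end{proof}

\begin{example}[cf.~\cite{CCD}]\label{fields}
For $\C\times\P^1$ we have $P=[-1,\infty)\times[-1,1]$, and $b=(1,0)$ solves
\eqref{barycentre}. For $\Bl_p(\C\times\P^1)$ we add the inequality
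$x_1+x_2\geq-1$. In terms of $y=2x_1+x_2$, the polygon is then
$\{|x_2|\leq1,\ y\geq|x_2|-2\}$. Take $b=\lambda(2,1)$ with $\lambda>0$. The
$x_2$-moment vanishes by symmetry. The $y$-moment vanishes when $\lambda$ is the
critical point of the proper, strictly convex function
\[
\int_Pe^{-\lambda y}\,dx=\frac{e^{2\lambda}-e^\lambda}{\lambda^2},
\]
that is, when $2e^\lambda(1-\lambda)=2-\lambda$.
\end{example}

\section{Proof of Theorem \ref{A}}\label{proofA}

From now on we assume that $R$ is bounded. The main step is the following.

\begin{prop}[A second vector field]\label{second}
If the flow of $JX$ is periodic, then $M$ carries a real holomorphic vector field
$V$ with $[X,V]=0$ and $V\notin\R X+\R JX$.
\end{prop}

\begin{proof}
Let $h$ be the positive multiple of $f$ for which, with $Y=\nabla h$, the flow of
$JY$ has minimal period $2\pi$. Then $Y$ and $JY$ generate a holomorphic
$\C^*$-action. By Cartan's linearisation theorem, each fixed point $p$ is the
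centre of a holomorphic chart in which
$Y^{1,0}=w_1z_1\partial_{z_1}+w_2z_2\partial_{z_2}$. The \emph{weights} $w_1,w_2$
are coprime integers. Since $h=-\frac12\Div_fY$ by \eqref{identities}, we have
\begin{equation}\label{height}
h(p)=-(w_1+w_2).
\end{equation}

The fixed set is a compact submanifold and $h$ is a proper Morse-Bott function.
Hence each trajectory of $Y$ converges to a fixed point in backward time, and in
forward time it either converges or has $h\to\infty$. Call a component of the
fixed set a \emph{source} if it has no negative weight, and a \emph{sink} if it has
no positive weight. Any other component is a \emph{saddle}, that is, a point $p$
with weights $-k_p<0<l_p$. The non-constant trajectories that converge to $p$ in
forward time fill one $\C^*$-orbit $C_p^-$, whose stabiliser has order $k_p$.
Those that converge to $p$ in backward time fill one orbit $C_p^+$. These are the
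orbits of the two punctured axes of the chart at $p$.

\begin{claim}
There is exactly one source $F$, and there is no sink.
\end{claim}

\begin{proof}
Remove from $M$ the fixed set and the orbits $C_p^\pm$. These are finitely many
immersed submanifolds of real codimension at least two, so the remainder $M'$ is
connected and dense. Each point of $M'$ flows backward to a source, and forward
to a sink or to infinity. Flowing to a given source, to a given sink, or to
infinity are all open conditions; the last means passing the top critical value
of $h$. Each of them holds on a non-empty open set, which meets $M'$. The claim
follows from the connectedness of $M'$.
\end{proof}

Thus $F$ is the set where $h$ is minimal. Let $U$ be the open dense set of points
that flow backward to $F$. Its complement is the union of the sets
$C_p^+\cup\{p\}$. We identify $U$ by extending the linearising charts along the
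flow of $Y$.
\begin{itemize}[leftmargin=*]
\item If $F$ is a point with weights $0<m\leq n$, then $U$ is $\C^2$ with the
linear action of weights $(m,n)$. We set $\kappa=\frac1{mn}$.
\item If $F$ is a curve, then its weights are $(0,1)$ and the charts extend to
products of a disc with $\C$. The transition maps commute with scaling in $\C$,
so they are linear on the fibres. Hence $U$ is the total space of a line bundle
over $F$, with the scalar action. We set $\kappa=-F\cdot F$.
\end{itemize}

The next claim says that the Duistermaat-Heckman function \cite{DH}, being
positive, cannot have negative slope at infinity.

\begin{claim}\label{DH}
We have $\sum_p\frac1{k_pl_p}\leq\kappa$, where the sum runs over the saddles.
\end{claim}

\begin{proof}
On the complement of the fixed set, choose a circle-invariant one-form $\alpha$
with $\alpha(JY)=1$. Using a partition of unity, we may take
$\alpha=|z|^{-2}\sum_jw_j^{-1}|z_j|^2\,d\arg z_j$ near each isolated fixed point.
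If $F$ is a curve, we take $\alpha$ near $F$ to be the angular form of a unitary
connection. The integral of $\alpha\wedge d\alpha$ over the boundary of a small
ball or disc bundle is then $4\pi^2/(w_1w_2)$ or $-4\pi^2F\cdot F$, respectively.

The two-forms $d\alpha$ and $\omega-dh\wedge\alpha$ have zero contraction with
$JY$, so their wedge products with $d\alpha$ vanish. Hence $\alpha\wedge d\alpha$
and $\alpha\wedge\omega-h\,\alpha\wedge d\alpha$ are closed. By Stokes' theorem,
there is a constant $c$ such that for all large $t$,
\[
\int_{\{h=t\}}\alpha\wedge\omega=c+t\int_{\{h=t\}}\alpha\wedge d\alpha
=c+4\pi^2t\Bigl(\kappa-\sum_p\frac1{k_pl_p}\Bigr).
\]
The left-hand side is positive, because $2\,dh\wedge\alpha\wedge\omega=\omega^2$.
Now let $t\to\infty$.
\end{proof}

\begin{claim}\label{onU}
There is a $\C^*$-invariant holomorphic vector field $W$ on $U$ that is not a
constant multiple of $Y^{1,0}$ and is tangent to every orbit $C_p^-$ contained
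in $U$.
\end{claim}

\begin{proof}
Let $r$ be the number of saddles $p$ for which $C_p^-$ is a free orbit, that is,
$k_p=1$. For such a saddle, \eqref{height} gives $1-l_p=h(p)>h(F)$, and so
$l_p\leq-h(F)$ by integrality. Claim \ref{DH} then yields
\begin{equation}\label{count}
r\leq-h(F)\,\kappa.
\end{equation}

Suppose that $F$ is a point. Then \eqref{count} reads $r\leq\frac1m+\frac1n$. In
any linearising coordinates on $U=\C^2$, the non-free orbits lie in the axes. We
can put the free orbits $C_p^-\subset U$ into the axes as well:
\begin{itemize}[leftmargin=*]
\item If $m\geq2$, then $n\geq3$, so $r=0$.
\item If $m=1<n$, then $r\leq1$. A free orbit lies in a curve $z_2=cz_1^n$, and we
replace $z_2$ by $z_2-cz_1^n$.
\item If $m=n=1$, then $r\leq2$. The orbits are punctured lines, and a linear
change of coordinates suffices.
\end{itemize}
We then take $W=z_1\partial_{z_1}$.

Suppose that $F$ is a curve. Then \eqref{count} reads $0\leq r\leq-F\cdot F$. On
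the other hand, the soliton equation and adjunction give
\[
0<\frac1{2\pi}\int_F\omega=\chi(F)+F\cdot F.
\]
Hence $F\cong\P^1$ and $F\cdot F\in\{0,-1\}$. All orbits in $U\setminus F$ are
free. If $F\cdot F=0$, then $U=\C\times\P^1$ and $r=0$, so any non-zero
holomorphic vector field on the factor $\P^1$ will do. If $F\cdot F=-1$, then
$U=\Bl_0\C^2$ and $r\leq1$. We choose linear coordinates in which the orbit in
question, if there is one, lies in an axis, and lift $z_1\partial_{z_1}$.
\end{proof}

It remains to extend $W$ to $M$. Number the saddles $p_1,p_2,\ldots$ so that
$h(p_j)$ is non-decreasing, and set
\[
U_0=U,\qquad U_j=U_{j-1}\cup C_{p_j}^+\cup\{p_j\}.
\]
We show by induction that $U_j$ is open, and that $W$ extends to an invariant
holomorphic field on $U_j$ that is tangent to $C_{p_i}^+$ for all $i\leq j$.

Assume this for $j-1$. Write $p=p_j$, with weights $-k$ and $l$ in the coordinates
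$z_1$ and $z_2$. Note that $\{h<h(p)\}\subset U_{j-1}$. So the orbit $C_p^-$ either
lies in $U$ or equals $C_{p_i}^+$ for some $i<j$, and in both cases $W$ is tangent
to it. Choose a bidisc $\mathcal B=\{|z_1|<\delta,\ |z_2|<\varepsilon\}$ so thin
that $h<h(p)$ on the face $\{|z_1|=\delta,\ |z_2|\leq\varepsilon\}$. Every point
of $\mathcal B\setminus\{z_1=0\}$ flows backward to this face, and so lies in
$U_{j-1}$. As $W$ is tangent to $\{z_2=0\}$, we can write
\[
W=a_1z_1\partial_{z_1}+a_2z_2\partial_{z_2},
\]
where $a_1,a_2$ are circle-invariant holomorphic functions on
$\mathcal B\setminus\{z_1=0\}$. A monomial $z_1^sz_2^t$ in their Laurent series
has $t\geq0$ and, by invariance, $ks=lt$. Hence $s\geq0$ too. So $W$ extends
holomorphically over $\mathcal B$ and is tangent to $\{z_1=0\}$. The translates of
this extension under $\C^*$ agree with $W$ on dense subsets. They therefore glue
to an invariant field on the open set $U_{j-1}\cup\C^*\cdot\mathcal B=U_j$. This
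completes the induction, and $V=\operatorname{Re}W$ is the required field.
\end{proof}

\begin{prop}[Toricity]\label{toric}
Every non-compact shrinker of complex dimension two with bounded scalar curvature
is toric.
\end{prop}

\begin{proof}
The holomorphic isometries that preserve $f$ form a compact Lie group, as $f$ is
proper. Let $H$ be a maximal torus of this group whose Lie algebra contains $JX$.
Suppose that $\dim H=1$. Take $V$ from Proposition \ref{second} and write
$V=\nabla u+J\nabla v$ as in Lemma \ref{potential}. By Proposition
\ref{Matsushima}(ii), $J\nabla u$ and $J\nabla v$ are holomorphic Killing fields.
They preserve $f$ and commute with $JX$, because $u$ and $v$ are $JX$-invariant.
By maximality both lie in $\R JX$, which contradicts $V\notin\R X+\R JX$. So
$\dim H\geq2$.

By Lemma \ref{potential}, each element of $\operatorname{Lie}(H)$ has the form
$J\nabla w$ with $w$ an $H$-invariant function. The orbits of $H$ are therefore
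isotropic, and so $H\cong\T$. The fields $\nabla w$ are complete by Proposition
\ref{Matsushima}(i), so the action extends to a holomorphic action of $(\C^*)^2$.
This action is effective: $H$ preserves $w$, whereas the flow of $\nabla w$ does
not unless $\nabla w=0$. Finally, the fixed points of an effective two-torus on a
complex surface are isolated. Here they lie in the compact zero set of $X$, so
there are finitely many.
\end{proof}

\subsection*{Completion of the proof of Theorem \ref{A}}

By Proposition \ref{toric} and Lemma \ref{four}, a biholomorphism identifies
$(M,g,X)$ with a toric shrinker on one of the four surfaces of that lemma, with
$JX\in\operatorname{Lie}(\T)$. The Gaussian soliton on $\C^2$ and the FIK soliton
on $\Bl_0\C^2$ are toric. By Proposition \ref{unique}, they are the only toric
shrinkers on these two surfaces up to biholomorphism. Both have $R\to0$ at
infinity, so the hypothesis excludes them. This proves (i) and (ii). Items (iii)
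and (iv) follow from Proposition \ref{unique} and Example \ref{fields}, after
averaging the potential of the second metric in (iv). \qed

\section{Proof of Theorem \ref{B}}\label{proofB}

By \cite[Theorem 1.1]{EMT}, a subsequence of $(M,g_j(t),x)$ converges to the flow
of a non-flat complete shrinking gradient Ricci soliton $(N,g_N)$. Its curvature
is bounded by the Type I assumption. So there are embeddings $\iota_j$ into $M$ of
open sets exhausting $N$, with $\iota_j^*g_j(-1)\to g_N$ smoothly on compact sets.
The complex structures $\iota_j^*J$ are parallel, so they converge along a further
subsequence, and $N$ is a shrinker. Let $\omega_j$ and $\rho_j$ be the K\"ahler and
Ricci forms of $g_j(-1)$, and set $\Omega=[\omega(0)]-2\pi Tc_1(M)$. Since
$[\omega(t)]=[\omega(0)]-2\pi tc_1(M)$, we have
\[
[\omega_j]-[\rho_j]=\lambda_j\Omega,\qquad
\Omega\cdot\Omega=2\lim_{t\to T^-}\vol_{g(t)}(M).
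\]

Suppose first that $\Omega\cdot\Omega>0$. Then $\vol_{g_j(-1)}(M)\to\infty$, so
$N$ is non-compact. Assume that $N$ is not the FIK soliton. By Section
\ref{proofA}, it is then $\C\times\P^1$ or $\Bl_p(\C\times\P^1)$, and so contains a
holomorphic sphere $C$ with trivial normal bundle. Let $\eta_j\in H^2(M;\R)$ be
Poincar\'e dual to $\iota_j(C)$. Because $\int_C\omega_N=\int_C\rho_N=4\pi$, we have
\begin{equation}\label{classes}
\eta_j\cdot\eta_j=0,\qquad c_1(M)\cdot\eta_j\to2,\qquad\Omega\cdot\eta_j\to0.
\end{equation}
Let $\sigma$ be a holomorphic two-form on $M$. It is harmonic for each $g_j(-1)$,
with $L^2$-norm independent of $j$. By interior elliptic estimates, the forms
$\iota_j^*\sigma$ are uniformly bounded near $C$. They have type $(2,0)$ for
$\iota_j^*J$, and $C$ is a complex curve for the limiting complex structure. Hence
$[\sigma]\cdot\eta_j\to0$.

By the Hodge index theorem, the intersection form is positive definite on
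$\R\Omega\oplus\operatorname{Re}H^{2,0}(M)$ and negative definite on its
orthogonal complement. We have shown that the component of $\eta_j$ in the first
space tends to zero. As $\eta_j\cdot\eta_j=0$, so does the other component. This
contradicts the second statement of \eqref{classes}. Hence $N$ is the FIK soliton.

Conversely, suppose that $N$ is the FIK soliton. We use Perelman's pseudolocality
theorem in the form of \cite[Theorem 1.2]{Lu}, which provides $\varepsilon>0$ with
the following property. Suppose that a Ricci flow on a closed four-manifold
initially satisfies $|\Rm|\leq r^{-2}$ on $B(y,r)$ and $\vol B(y,r)\geq r^4$. Then
$|\Rm|\leq(\varepsilon r)^{-2}$ on the evolving ball $B(y,\varepsilon r)$, as long
as the flow exists and the elapsed time is at most $(\varepsilon r)^2$.

Take $r=1/\varepsilon$. Being asymptotically conical, $N$ contains almost
Euclidean balls of any radius. So for one large $j$, the metric $g_j(-1)$
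satisfies the hypotheses at some point $y$. Then $|\Rm|\leq1$ on $B_{g_j(t)}(y,1)$
for all $t\in[-1,0)$, and so the metrics $g_j(t)$ are uniformly equivalent on a
fixed smaller neighbourhood of $y$. Its volume is bounded below as $t\to0$. As
$j$ is fixed, this gives $\lim_{t\to T^-}\vol_{g(t)}(M)>0$. \qed

\begin{thebibliography}{BCCD24}

\bibitem[BCCD24]{BCCD}
R.~Bamler, C.~Cifarelli, R.~J. Conlon, and A.~Deruelle, \emph{A new complete
two-dimensional shrinking gradient K\"ahler-Ricci soliton}, Geom. Funct. Anal.
\textbf{34} (2024), 377--392.

\bibitem[BB13]{BB}
R.~Berman and B.~Berndtsson, \emph{Real Monge-Amp\`ere equations and
K\"ahler-Ricci solitons on toric log Fano varieties}, Ann. Fac. Sci. Toulouse
Math. (6) \textbf{22} (2013), 649--711.

\bibitem[Bia73]{Bia}
A.~Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups},
Ann. of Math. (2) \textbf{98} (1973), 480--497.

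\bibitem[CZ10]{CZ}
H.-D. Cao and D.~Zhou, \emph{On complete gradient shrinking Ricci solitons},
J. Differential Geom. \textbf{85} (2010), 175--185.

\bibitem[Cif22]{Cif}
C.~Cifarelli, \emph{Uniqueness of shrinking gradient K\"ahler-Ricci solitons on
non-compact toric manifolds}, J. Lond. Math. Soc. (2) \textbf{106} (2022),
3746--3791; arXiv:2010.00166.

\bibitem[CCD22]{CCD}
C.~Cifarelli, R.~J. Conlon, and A.~Deruelle, \emph{On finite time Type I
singularities of the K\"ahler-Ricci flow on compact K\"ahler surfaces},
arXiv:2203.04380 (2022).

\bibitem[CD26]{CD}
R.~J. Conlon and A.~Deruelle, \emph{Uniqueness of the soliton vector field of a
shrinking gradient K\"ahler-Ricci soliton}, arXiv:2610.02164 (2026).

\bibitem[CDS24]{CDS}
R.~J. Conlon, A.~Deruelle, and S.~Sun, \emph{Classification results for expanding
and shrinking gradient K\"ahler-Ricci solitons}, Geom. Topol. \textbf{28} (2024),
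267--351.

\bibitem[CK15]{CK}
D.~Cordero-Erausquin and B.~Klartag, \emph{Moment measures}, J. Funct. Anal.
\textbf{268} (2015), 3834--3866.

\bibitem[DH82]{DH}
J.~J. Duistermaat and G.~J. Heckman, \emph{On the variation in the cohomology of
the symplectic form of the reduced phase space}, Invent. Math. \textbf{69} (1982),
259--268.

\bibitem[EMT11]{EMT}
J.~Enders, R.~M\"uller, and P.~Topping, \emph{On type-I singularities in Ricci
flow}, Comm. Anal. Geom. \textbf{19} (2011), 905--922.

\bibitem[EZ26]{EZ}
C.~Esparza and J.~Zhang, \emph{A Matsushima theorem, uniqueness and
K-polystability for K\"ahler-Ricci shrinkers}, arXiv:2610.03592 (2026).

\bibitem[FIK03]{FIK}
M.~Feldman, T.~Ilmanen, and D.~Knopf, \emph{Rotationally symmetric shrinking and
expanding gradient K\"ahler-Ricci solitons}, J. Differential Geom. \textbf{65}
(2003), 169--209.

\bibitem[Fra59]{Fra}
T.~Frankel, \emph{Fixed points and torsion on K\"ahler manifolds}, Ann. of Math.
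(2) \textbf{70} (1959), 1--8.

\bibitem[Kar99]{Kar}
Y.~Karshon, \emph{Periodic Hamiltonian flows on four-dimensional manifolds},
Mem. Amer. Math. Soc. \textbf{141} (1999), no.~672.

\bibitem[Kno57]{Kno}
H.~Knothe, \emph{Contributions to the theory of convex bodies}, Michigan Math. J.
\textbf{4} (1957), 39--52.

\bibitem[LW23]{LW}
Y.~Li and B.~Wang, \emph{On K\"ahler Ricci shrinker surfaces}, arXiv:2301.09784
(2023).

\bibitem[Lu10]{Lu}
P.~Lu, \emph{A local curvature bound in Ricci flow}, Geom. Topol. \textbf{14}
(2010), 1095--1110.

\bibitem[MW19]{MW}
O.~Munteanu and J.~Wang, \emph{Structure at infinity for shrinking Ricci
solitons}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{52} (2019), 891--925.

\bibitem[Nab10]{Nab}
A.~Naber, \emph{Noncompact shrinking four solitons with nonnegative curvature},
J. Reine Angew. Math. \textbf{645} (2010), 125--153.

\bibitem[SZ24]{SZ}
S.~Sun and J.~Zhang, \emph{K\"ahler-Ricci shrinkers and Fano fibrations},
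arXiv:2410.09661 (2024).

\bibitem[TZ02]{TZ}
G.~Tian and X.~Zhu, \emph{A new holomorphic invariant and uniqueness of
K\"ahler-Ricci solitons}, Comment. Math. Helv. \textbf{77} (2002), 297--325.

\bibitem[Tra26]{Tra}
H.~Tran, \emph{A structure theory for steady K\"ahler-Ricci soliton surfaces},
arXiv:2612.02051 (2026).

\end{thebibliography}

\end{document}
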